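# On the Optimality of Fading-Paper Coding for the Fading MIMO Broadcast Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the ergodic fading multi-antenna broadcast channel in which each receiver knows its channel matrix and the transmitter knows only the distribution. Bennatan and Burshtein proposed linear-assignment fading-paper (LAFP) coding for this channel and left its optimality open. We prove that it is exactly optimal when the fading is confined to a small enough neighborhood of a known channel, whatever its distribution there. It attains the sum capacity around almost every channel, both for two users with any numbers of antennas and for any number of users who together have no more antennas than the transmitter. In the latter case, at high power $P$, the channel error may be as large as a small constant times $P^{-1/2}$. For two users we also determine curved arcs of the boundary of the capacity region, on which either LAFP or superposition coding is optimal. Under Rician fading, the gap between LAFP and the sum capacity is exponentially small in the Rice factor. The cooperative and UV outer bounds are typically strictly loose on these channels.

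## I. Introduction

When the transmitter knows the channel matrices, dirty-paper coding attains the sum capacity of the Gaussian multiple-antenna broadcast channel [2]–[5], and indeed its entire capacity region [6]. In practice the matrices fluctuate and are known only approximately. The interference can then no longer be presubtracted exactly, and the proofs of [2]–[6] break down.

Bennatan and Burshtein [1] studied the ergodic version of this problem. They adapted dirty-paper coding to the fading distribution, obtaining the LAFP region, and showed that Gaussian signals are best among linear assignments. They left open whether the region is optimal. In their example its sum rate is about 10% below a cooperative upper bound.

Later work optimized the scheme [7], bounded its loss by a constant in some point-to-point models [8], and combined it with rate splitting [9]. On the converse side, Davoodi and Jafar [10] determined degrees of freedom under imperfect channel knowledge, and Tse and Yates [11] found the capacity region of the scalar channel to within a constant. Exact results exist for special structures: certain scalar channels with one non-fading user [12], channels that switch between two ordered components [13], and certain channels on which time sharing is optimal [14]. We know of no exact result in which users are spatially multiplexed and the presubtraction is imperfect.

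A Gaussian scheme should not be expected to be optimal for every distribution. Non-Gaussian inputs improve on Gaussian superposition for some scalar fading channels [15]. Marton's inner bound, of which LAFP is a special case, is not tight for general discrete channels [16].

In this paper we show that LAFP is exactly optimal under *mild* fading. Theorems 1 and 2 give the sum capacity, and Theorem 3 gives weighted sum capacities for two users. The fading may affect the gains and directions of all users, and we assume neither symmetry nor degradedness.

The standard converses let the receivers cooperate [17], or give one receiver the other's message [18]. Either step erases the loss caused by imperfect presubtraction. We instead replace a fading channel by a nearby fixed channel on which the given assignment presubtracts perfectly. The replacement is exact for the intended Gaussian signals. For any other code, its error is a small multiple of a divergence that the converse for the fixed channel subtracts anyway.

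Several ingredients are borrowed. Channel enhancement comes from [6], and the use of an auxiliary receiver from [17], [19]. Polyanskiy and Wu [20] used Talagrand's inequality in a Gaussian multi-user converse. Our Lemma 4 is a fading and stability version of the extremal inequality of [6], [21], and the last step of its proof resembles the shifted composition rule of [26].

Sec. II gives the model and tools, and Sec. III the replacement step. Sec. IV treats the sum capacity and Sec. V the two-user region. Sec. VI lists what remains open.

## II. Background

### A. Notation

Signals are real and logarithms are natural. We write $\|\cdot\|$ for the operator norm, $|\cdot|$ for the Euclidean norm, and $\langle A,B\rangle=\operatorname{tr}AB^T$. The projection onto a block $b$ of coordinates is $\Pi_b$. A matrix is *supported on* $b$ if it vanishes outside its $bb$ block.

Sequences of length $n$ carry no superscript, and a covariance given for one letter is repeated independently. Conditional divergences are averaged over the condition. The quadratic Wasserstein distance is $\mathcal W$. For $W=(W_1,\dots,W_L)$ we put $\mathrm{TC}(W)=D(\mathsf P_W\|\prod_l\mathsf P_{W_l})$.

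### B. System Model

The transmitter has $M$ antennas and sends independent messages to $L$ users. User $l$ has $N_l$ antennas and observes
$$Y_l=(H_lX+Z_l,\ H_l),\qquad Z_l\sim\mathcal N(0,I).\tag{1}$$
The matrices $H_l$ have finite energy, are i.i.d. in time, and are independent of the input and the noise. The average power is at most $P$. We put $G_l=H_l^TH_l$. A bar marks the fixed channel around which the fading takes place.

### C. Gaussian Channels

For a random matrix $G\succeq0$, let $Y[G]=(G^{1/2}X+Z,\,G)$, with $G$ and $Z\sim\mathcal N(0,I)$ drawn afresh for each letter. By sufficiency, $Y_l$ is equivalent to $Y[G_l]$. Likewise, $Y[G+G']$ is equivalent to the pair $(Y[G],Y[G'])$ with independent noises. In particular, $Y[G]$ is a degraded version of $Y[G']$ if $G\preceq G'$ almost surely. Define
$$\psi_G(\Sigma)=\tfrac12\mathrm E\log\det(I+G\Sigma),\qquad A_G(\Sigma)=G(I+\Sigma G)^{-1}.$$

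We compare an arbitrary length-$n$ input with a *nominal* i.i.d. $\mathcal N(0,\Sigma)$ input, marked by the subscript "nom". Let $\hat\Sigma=\frac1n\sum_t\mathrm EX_tX_t^T$, and let $\mathcal D(G)$ be the divergence of the actual law of $Y[G]$ from its nominal law. Expanding the nominal density gives
$$I(X;Y[G])=n\ell_G(\hat\Sigma)-\mathcal D(G),\qquad \ell_G(\hat\Sigma)=\psi_G(\Sigma)+\tfrac12\langle \mathrm EA_G(\Sigma),\hat\Sigma-\Sigma\rangle.\tag{2}$$
By data processing, $\mathcal D(G)$ is nondecreasing in $G$. We use three known facts, valid in every dimension.

- **(T1)** Talagrand's inequality [22]: $\mathcal W^2(\mathsf P,\mathcal N(m,C))\le2\|C\|\,D(\mathsf P\|\mathcal N(m,C))$.
- **(T2)** If $O=\sqrt s\,a+Z$, then $I(a;O|T)\ge\frac s2\mathrm E|a-\mathrm E[a|T,O]|^2$. This follows from the I-MMSE formula [23], since the MMSE decreases in $s$.
- **(T3)** If $G,G'\succ0$ are deterministic and $A_{G'}(\Sigma)\preceq\rho A_G(\Sigma)$ with $\rho\le1$, then $\mathcal D(G')\le\rho\mathcal D(G)$. Indeed, $A_G^{-1}=\Sigma+G^{-1}$, so after whitening $Y[G']$ is a degraded version of $\sqrt\rho\,Y[G]+\sqrt{1-\rho}\,Z$. This Ornstein–Uhlenbeck step contracts divergence from the standard Gaussian by the factor $\rho$ [24].

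### D. Linear Assignments

**Definition 1.** An *assignment* is a covariance $\Sigma$ together with a decomposition $\operatorname{range}\Sigma=\mathcal V_1\oplus\dots\oplus\mathcal V_L$. For $X\sim\mathcal N(0,\Sigma)$, the *stream* $U_l$ is the coordinate vector of the component of $X$ in $\mathcal V_l$.

Assignments are LAFP schemes in the sense of [1]. To see this, put $X_l=\mathrm E[X|U_{\le l}]-\mathrm E[X|U_{<l}]$ and $S_l=\sum_{j<l}X_j$. The $X_l$ are independent Gaussians with sum $X$, and $S_l$ is an invertible function of $U_{<l}$. An injective linear image of $U_l$ has the form $X_l+F_lS_l$. Successive Gel'fand–Pinsker coding [1], [25] therefore achieves
$$R_l=I(U_l;Y_l)-I(U_l;U_{<l}),$$
and the same holds for every encoding order.

For arbitrary $(W_1,\dots,W_L,X)$ of length $n$, we consider three functionals:
$$\begin{aligned}
\mathcal F_0&=\textstyle\sum_lI(W_l;Y_l)-\mathrm{TC}(W),\\
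\mathcal F_A&=I(W_1;Y_1)-I(W_1;W_2)+\mu I(W_2;Y_2),\\
\mathcal F_B&=I(X;Y_1|W_2)+\mu I(W_2;Y_2).
\end{aligned}$$
When $W$ consists of the messages of a reliable code, Fano's inequality gives $n\sum R_l\le\mathcal F_0+o(n)$. It bounds $n(R_1+\mu R_2)$ in the same way by $\mathcal F_A$ and by $\mathcal F_B$. For $n=1$ and $W=U$ we denote the values by $\Phi_0,\Phi_A,\Phi_B$. The first two are LAFP rates. The third is achieved by superposition coding when $I(U_2;Y_1)\ge I(U_2;Y_2)$.

Assignments with given dimensions form a smooth manifold. We call one *stationary, with multiplier $\lambda$*, if $\operatorname{tr}\Sigma=P$ and it is a critical point of $\Phi-\frac\lambda2\operatorname{tr}\Sigma$.

We will use the following compactness argument. Suppose that a smooth objective has a strict local maximum under the power constraint, and perturb it so that it converges uniformly together with its derivatives. A maximizer over a small compact neighborhood then converges to the original one. It is eventually interior, hence stationary. Its multiplier also converges, since $\lambda P/2$ is the derivative of $\Phi$ under scaling of $\Sigma$.

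We work in *local coordinates* $X=V\xi$. Here $V=[V_1,\dots,V_L,V_0]$ is invertible, $V_l$ spans $\mathcal V_l$, and $V_0$ has orthonormal columns. Nominally $\xi_l=U_l$ and $\xi_0=0$. Matrices keep their names under changes of coordinates.

**Lemma 1.** Let an assignment be stationary with multiplier $\lambda>0$ and value $\Phi$. Suppose that $\ell$ is affine, $\ell(\Sigma)=\Phi$, and $\mathcal F\le n\ell(\hat\Sigma)$ for all $n$ and all $(W,X)$. If $(\nabla\ell)_{00}\preceq\frac\lambda2I$, then $\ell(\hat\Sigma)\le\Phi$ whenever the power is at most $P$. Hence no code exceeds $\Phi$.

*Proof.* Among all assignments, the given one maximizes the objective minus $\ell$. Comparing with stationarity gives $\langle\nabla\ell-\frac\lambda2V^TV,\,d\Sigma\rangle=0$ for every variation. Linear maps of $X$ produce every symmetric $d\Sigma$ whose $00$ block is zero. Thus $\nabla\ell-\frac\lambda2V^TV$ is supported on block $0$, where it is negative semidefinite. Since $\Sigma_{00}=0$, we obtain $\ell(\hat\Sigma)-\Phi\le\frac\lambda2(\langle V^TV,\hat\Sigma\rangle-P)\le0$. ∎

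## III. Removing the Fading of One User

Split the input as $X=(a,b)$, where $a$ is the user's own stream. We require $\Sigma_{aa}\succ0$, but $b$ may be nominally degenerate, and either block may be empty. For each realization of $G$, let $\Lambda(G)$ be the matrix for which $b-\Lambda(G)a$ is nominally independent of $a$ given $Y[G]$. Presubtraction is perfect exactly when $\Lambda(G)=0$.

For $\delta>0$, define the enhanced channel
$$G^+=G+\delta\,[-\Lambda(G),\,I]^T[-\Lambda(G),\,I].\tag{3}$$
It adds a noisy observation of $b-\Lambda(G)a$. Hence $\Lambda(G^+)=\Lambda(G)$ and $I_{\rm nom}(a;Y[G^+])=I_{\rm nom}(a;Y[G])$.

**Lemma 2.** Fix $\delta>0$ and $\bar G\succeq0$ with $\bar G_{aa}\succ0$. There are $c,\epsilon_0>0$, depending only on $\bar G$ and $\delta$, with the following property. Suppose that $0<\epsilon\le\epsilon_0$ and
$$\|G-\bar G\|\le\epsilon,\quad\|\Lambda(G)\|\le\epsilon\quad\text{a.s.},\qquad \mathrm E\Lambda(G)=0.$$
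Then there are a deterministic $J\succ0$ and an affine $\ell$ satisfying
$$\Lambda(J)=0,\qquad\|J-\bar G-2\delta\Pi_b\|\le c\epsilon,\qquad\|\nabla\ell\|\le c\epsilon,$$
$$\ell(\Sigma)=I_{\rm nom}(a;Y[G])-I_{\rm nom}(a;Y[J]),$$
such that, for all $n$ and all $(W,X)$,
$$I(W;Y[G])\le I(W;Y[J])+n\ell(\hat\Sigma)+c\epsilon\,\mathcal D(J).\tag{4}$$

*Proof.* We write $G^+$ as a fixed channel $J^-$ plus a weak fading observation $\Delta$, and then bound what $\Delta$ reveals about $W$.

The matrix $\bar G+\delta\Pi_b$ is positive definite, and $G^+$ is within $\epsilon_1=(1+2\delta)\epsilon$ of it. Put $\eta=15\epsilon_1$. Let the diagonal blocks of $J^-$ be those of $\bar G+\delta\Pi_b-\eta I$, and let $\Delta=G^+-J^-$. The covariance $K=\mathrm{Cov}_{\rm nom}(b|a,Y[J^-])$ depends on $J^-$ only through $J^-_{bb}$, and $\|K\|\le2/\delta$ for small $\epsilon$. Hence $\Omega=(I+\Delta_{bb}K)^{-1}$ is within $1/3$ of $I$.

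Complete the definition of $J^-$ by $J^-_{ba}=(\mathrm E\Omega)^{-1}\mathrm E[\Omega G^+_{ba}]$. This block is within $2\epsilon_1$ of $\bar G_{ba}$. Therefore $J^-\succ0$ for small $\epsilon$, and
$$\|\Delta-\eta I\|\le\eta/5,\qquad \mathrm E[(I+\Delta_{bb}K)^{-1}\Delta_{ba}]=0.\tag{5}$$
Updating the conditional mean of $b$ given $a$ by the observation $Y[\Delta]$ yields
$$\Lambda(G^+)=\Omega^T\Lambda(J^-)-K\Omega\Delta_{ba}.$$
Taking expectations gives $\Lambda(J^-)=0$. We set $J=J^-+\delta\Pi_b$, so that $\Lambda(J)=0$ as well.

We now need the following lemma, which is proved in Appendix A.

**Lemma 3.** Let $K\succeq0$, $\kappa=\|K\|+1/\delta$ and $0<\eta\le1/(10\kappa)$, and let $\Delta$ satisfy (5). For arbitrary $(T,a,b)$, let $\hat K$ be the average second moment of $b$, and put
$$b'=b+\delta^{-1/2}Z',\qquad \mathcal E=D\big(\mathsf P_{b'|T}\,\|\,\mathcal N(0,K+\delta^{-1}I)\big).$$
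Then $I(a,b;Y[\Delta]\,|\,T)\ge n\ell'(\hat K)-5\kappa\eta\,\mathcal E$, where
$$\ell'(\hat K)=\psi_{\Delta_{bb}}(K)+\tfrac12\langle \mathrm EA_{\Delta_{bb}}(K),\hat K-K\rangle.$$

With $T=(W,Y[J^-])$, we have
$$I(W;Y[G])\le I(W;Y[J^-])+I(X;Y[\Delta]\,|\,Y[J^-])-I(X;Y[\Delta]\,|\,T).$$
By (2) and the monotonicity of $\mathcal D$, the middle term is at most $n(\ell_{G^+}-\ell_{J^-})(\hat\Sigma)$.

For the last term, subtract $\mathrm E_{\rm nom}[b|Y[J^-]]$ from $b$, letter by letter, and apply Lemma 3 to the difference $\tilde b$. Nominally, $\tilde b$ is $\mathcal N(0,K)$ given $Y[J^-]$. Its second moment $\hat K$ is affine in $\hat\Sigma$ and equals $K$ at $\hat\Sigma=\Sigma$. Since $Y[J]$ is equivalent to the pair $(Y[J^-],b')$, the chain rule gives
$$\mathcal E=I(W;Y[J])-I(W;Y[J^-])+\mathcal D(J)-\mathcal D(J^-).$$
As $5\kappa\eta\le1$, inequality (4) follows with $\ell=\ell_{G^+}-\ell_{J^-}-\ell'$.

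The value $\ell(\Sigma)$ equals $I_{\rm nom}(a;Y[\Delta]\,|\,Y[J^-])$. This is the stated value, because neither enhancement adds nominal information about $a$. Finally,
$$A_{G^+}-A_{J^-}=(I+G^+\Sigma)^{-1}\Delta(I+\Sigma J^-)^{-1},$$
and $\tilde b$ is the $b$ block of $(I+\Sigma J^-)^{-1}X$ plus independent noise. For $J\succ0$, the norm of $(I+\Sigma J)^{-1}$ is at most the square root of the condition number of $J$. Thus $\|\nabla\ell\|=O(\eta)$, uniformly in $\Sigma$. ∎

## IV. The Sum Capacity

### A. Regular Channels

The sum capacity of the fixed channel $\bar H\ne0$ is obtained [3], [4] by maximizing $\frac12\log\det(I+\sum_l\bar H_l^TQ_l\bar H_l)$ over $Q_l\succeq0$ with $\sum\operatorname{tr}Q_l\le P$. Put $\Theta=(I+\sum_l\bar H_l^TQ_l\bar H_l)^{-1}$. The optimality conditions are that, for some $\bar\lambda>0$, the full power is used and
$$\bar H_l\Theta\bar H_l^T\preceq\bar\lambda I,\qquad\operatorname{range}Q_l\subseteq\ker(\bar\lambda I-\bar H_l\Theta\bar H_l^T).\tag{6}$$

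**Definition 2.** The channel $\bar H$ is *regular at power $P$* if, for some maximizer, the inclusions in (6) are equalities and the subspaces $\bar{\mathcal V}_l=\Theta\bar H_l^T\operatorname{range}Q_l$ are linearly independent.

If $L=2$ or $\sum N_l\le M$, then for each $P$ almost every $\bar H$ is regular (Appendix B).

**Theorem 1.** Let $\bar H$ be regular at power $P$. There is $\epsilon>0$ such that LAFP attains the sum capacity for every fading distribution with $\|G_l-\bar G_l\|\le\epsilon$ almost surely for all $l$. The sum capacity is the maximum of $\Phi_0$ over assignments of power $P$.

The next theorem needs no regularity condition and is uniform in $P$. It allows the interference caused by channel errors to be a fixed fraction of the noise.

**Theorem 2.** Let the stacked matrix $\bar H$ have full row rank. There are $c_0,P_0>0$ such that LAFP attains the sum capacity whenever $P\ge P_0$ and, almost surely,
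$$H_l=\Gamma_l\bar H_l+P^{-1/2}\tilde H_l,\qquad\|\Gamma_l-I\|\le c_0,\quad\|\tilde H_l\|\le c_0.$$

Both proofs locate a stationary assignment and then apply the following converse.

### B. The Converse at a Stationary Assignment

For user $l$, take $a=\xi_l$ and $b=s\xi_{-l}$. Here $\xi_{-l}$ collects all other blocks, including $\xi_0$, and $s>0$ is a scale to be chosen.

Replacing $U_l$ by $U_l+tU_j$, for a small matrix $t$, changes only the term $h(U_l|Y_l)$ in
$$\Phi_0=h(U)-\textstyle\sum_lh(U_l|Y_l).$$
Its first variation is the expected trace of $t$ times the regression matrix of $U_j$ on $U_l$ given $Y_l$. Stationarity therefore gives $\mathrm E\Lambda(G_l)=0$.

Suppose that Lemma 2 applies to every user, with $Lc\epsilon\le1$, and produces $J_l$ and $\ell_l$. Write these in the coordinates $\xi$, and let $C=\mathrm{Cov}(U)$. The condition $\Lambda(J_l)=0$ says that the posterior precision of $U$ has zero $(j,l)$ blocks for $j\ne l$. Hence
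$$(J_l)_{jl}=-(C^{-1})_{jl}=(J_j)_{jl},\qquad j\ne l,\quad j,l\ge1.$$
There is thus a symmetric $J$ whose $l$-th block column equals that of $J_l$ for every $l\ge1$. Only $J_{00}$ is free. Suppose that it can be chosen so that
$$J\succeq J_l\quad\text{for all }l.\tag{7}$$
We have $\sum_lI(W_l;Y[J])-\mathrm{TC}(W)\le I(X;Y[J])$. By (4), (7) and (2),
$$\mathcal F_0\le I(X;Y[J])+n\sum_l\ell_l(\hat\Sigma)+Lc\epsilon\,\mathcal D(J)\le n\ell(\hat\Sigma),\qquad\ell=\ell_J+\sum_l\ell_l.\tag{8}$$

Nominally, the streams are independent given $Y[J]$. Also $I(U_l;Y[J])=I(U_l;Y[J_l])$, since $J-J_l$ observes only $\xi_{-l}$. Hence $\ell(\Sigma)=\Phi_0$. By Lemma 1, the assignment is optimal once we verify (7) and
$$(\nabla\ell)_{00}\preceq\tfrac\lambda2I.\tag{9}$$

### C. Proof of Theorem 1

Let $\bar\Sigma=(I-\Theta)/\bar\lambda$, let $V_0$ be an orthonormal basis of its kernel, and put $G^*=\bar\lambda\Theta^{-1}-\theta V_0V_0^T$. Appendix B shows that, for small $\theta>0$:

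1. $G^*-\bar G_l\succeq0$, with kernel exactly $\bar{\mathcal V}_l$.
2. $A_{G^*}(\bar\Sigma)=\bar\lambda I-\theta V_0V_0^T$.
3. The assignment $(\bar\Sigma,\bar{\mathcal V}_1,\dots,\bar{\mathcal V}_L)$ has $\Lambda(\bar G_l)=0$ for all $l$. It is the unique maximizer of the non-fading $\Phi_0$ among assignments of the same dimensions and power, and its multiplier is $\bar\lambda$.

Below, $o(1)$ refers to $\epsilon\to0$, uniformly over the fading distributions. By item 3 and compactness, the fading problem has a stationary assignment within $o(1)$ of this one, with $\lambda=\bar\lambda+o(1)$. The rates of its nonempty streams are positive, since they are positive in the limit.

Take $s=1$. Choose $\delta$ so small that, in the limiting local coordinates, $G^*-\bar G_l-2\delta\Pi_{-l}$ is positive definite on the blocks other than $l$. We have $(\bar G_l)_{ll}=G^*_{ll}\succ0$, and $\Lambda(G_l)=o(1)$ by continuity. Lemma 2 thus applies and gives $J_l=\bar G_l+2\delta\Pi_{-l}+o(1)$.

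Set $J_{00}=G^*_{00}$. By item 1, $J=G^*+o(1)$. The difference $J-J_l$ vanishes on block row and column $l$ and is positive definite on the rest, which proves (7). By item 2, $(\nabla\ell)_{00}=\frac12(\bar\lambda-\theta)I+o(1)$, which proves (9). ∎

### D. Proof of Theorem 2

Here $o(1)$ refers to $c_0\to0$ and $P\to\infty$. Put $s=P^{-1/2}$ and $r=\sum N_l$. Let $\bar H^\dagger$ be the pseudoinverse of $\bar H$, and $V_0$ an orthonormal basis of its null space. We parametrize assignments near zero forcing by
$$[V_1,\dots,V_L]=\bar H^\dagger(I+sF)+V_0F_0,\qquad\mathrm{Cov}(U)=PC,$$
where $F$ has zero diagonal blocks. The power constraint is enforced by scaling $C$.

In the coordinates $a=\xi_l$, $b=s\xi_{-l}$, the channel matrix of user $l$ has the blocks
$$\Gamma_l+s\tilde H_lV_l,\qquad\Gamma_lF_{lj}+\tilde H_lV_j\ \ (j\ne l),\qquad\tilde H_lV_0.$$
The prior precision of the streams in these coordinates is $\operatorname{diag}(sI,I)\,C^{-1}\operatorname{diag}(sI,I)$. It follows that
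$$\Phi_0-\tfrac r2\log P=\tfrac12\log\det C-\tfrac12\textstyle\sum_l\mathrm E\log\det\mathrm{Cov}(U_l|Y_l)$$
extends smoothly to $s=0$. At $s=0$, $\Gamma_l=I$, $\tilde H_l=0$, it equals
$$\tfrac12\log\det C-\tfrac12\textstyle\sum_l\log\det\big(I+F_{l,-l}[(C^{-1})_{-l,-l}]^{-1}F_{l,-l}^T\big).$$
The constraint becomes $\operatorname{tr}((\bar H\bar H^T)^{-1}C)+\operatorname{tr}(F_0CF_0^T)=1$. The unique maximizer is $F=0$, $F_0=0$, $C=\bar H\bar H^T/r$.

By compactness, there is a stationary assignment whose parameters are within $o(1)$ of these, and $\lambda=s^2(r+o(1))$. All its rates are positive for large $P$.

In the coordinates $(a,b)$ we have $G_l=\Pi_a+o(1)$. Moreover $\Lambda(G_l)=o(1)$, because the posterior precision has a $ba$ block of size $o(1)$ and a $bb$ block bounded below. Apply Lemma 2 with $\bar G=\Pi_a$ and $\delta=1/4$. In the coordinates $\xi$,
$$(J_l)_{ll}=I+o(1),\qquad(J_l)_{-l,l}=s\,o(1),\qquad(J_l)_{-l,-l}=s^2(\tfrac12I+o(1)).$$
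Set $J_{00}=\frac34s^2I$. In the coordinates $((\xi_j)_{j\ne0,l},\,s\xi_0)$, the nonzero part of $J-J_l$ is $\operatorname{diag}(I,\frac14I)+o(1)$. This proves (7). Since $A_J\preceq J$, we have $(\nabla\ell)_{00}\preceq s^2(\frac38+o(1))I$, which proves (9). ∎

### E. Comparison with Known Upper Bounds

Let $L=2$. However the two channels are correlated, the cooperative bound [17] is at least
$$I(X;Y_1,Y_2)\ge I(U_1;Y_1)+I(X;Y_2|U_1)=\Phi_0+I(U_1;U_2|Y_2).$$
The last term vanishes only if $V_1^TG_2V_2$ is almost surely constant. Thus, if both users are served and $H_2$ has a density, every cooperative bound strictly exceeds the sum capacity in Theorems 1 and 2.

Similarly, evaluating the UV bound [18] at $(U_1,U_2)$ shows that its sum rate is at least
$$\Phi_0+\min\{I(U_1;U_2),\ I(U_1;U_2|Y_1),\ I(U_1;U_2|Y_2)\}.$$
It is therefore strictly loose whenever the streams are correlated and both matrices have densities.

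### F. Unbounded Fading

**Corollary 1.** Take $\bar H$, $P$ and $\epsilon$ as in Theorem 1, and let $\mathcal B_l=\{\|G_l-\bar G_l\|>\epsilon\}$. For any fading distribution, the sum capacity exceeds the LAFP sum rate by at most
$$\tfrac P2\textstyle\sum_l\mathrm E\big[(\|G_l\|+\|\bar G_l\|)\,1_{\mathcal B_l}\big].$$
In particular, for Rician fading $H_l=\bar H_l+\tau\tilde H_l$ with $\tilde H_l$ Gaussian, the gap is at most $e^{-c/\tau^2}$ for some $c>0$ and all small $\tau$.

*Proof.* Let $G_l'$ equal $\bar G_l$ on $\mathcal B_l$ and $G_l$ elsewhere. Then $G_l\preceq G_l'+G_l1_{\mathcal B_l}$ and $G_l'\preceq G_l+\bar G_l1_{\mathcal B_l}$. An added observation $Y[G]$ increases mutual information by at most $\frac P2\mathrm E\|G\|$ per letter. Apply the converse of Theorem 1 to $G'$, and use its optimal assignment on $G$. ∎

## V. The Two-User Capacity Region

### A. Regular Boundary Points

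Let $L=2$ and $\bar\mu>1$; weights below one are handled by exchanging the users. On the fixed channel, the maximum of $R_1+\bar\mu R_2$ equals [6] the maximum of
$$\psi_{\bar G_1}(\Sigma_1)+\bar\mu[\psi_{\bar G_2}(\Sigma)-\psi_{\bar G_2}(\Sigma_1)],\qquad\Sigma=\Sigma_1+\Sigma_2,\quad\operatorname{tr}\Sigma\le P,$$
over $\Sigma_1,\Sigma_2\succeq0$. A maximizer satisfies $\bar\Psi_l\succeq0$ and $\bar\Psi_l\Sigma_l=0$, where
$$\bar\Psi_2=\bar\lambda I-\bar\mu A_{\bar G_2}(\Sigma),\qquad\bar\Psi_1=\bar\Psi_2+\bar\mu A_{\bar G_2}(\Sigma_1)-A_{\bar G_1}(\Sigma_1).\tag{10}$$
We call it *regular* if $\bar\lambda>0$, if $\ker\bar\Psi_l=\operatorname{range}\Sigma_l\ne\{0\}$ for both users, and if the two ranges meet only in $0$. We distinguish two cases.

- **(A)** $A_{\bar G_1}(\Sigma_1)\prec A_{\bar G_2}(\Sigma_1)$ as quadratic forms on $\operatorname{range}\Sigma_2$. User 1 then receives every component of user 2's signal worse than user 2 does.
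- **(B)** $\psi_{\bar G_1}(\Sigma)-\psi_{\bar G_1}(\Sigma_1)>\psi_{\bar G_2}(\Sigma)-\psi_{\bar G_2}(\Sigma_1)$. User 1 can then decode user 2's signal.

**Theorem 3.** Suppose that a regular maximizer satisfies (A) or (B). There is $\epsilon>0$ such that the following holds whenever $|\mu-\bar\mu|\le\epsilon$ and $\|G_l-\bar G_l\|\le\epsilon$ almost surely. The maximum of $R_1+\mu R_2$ over the capacity region is attained by LAFP in case (A), and by Gaussian superposition coding in case (B).

By compactness, one $\epsilon$ serves any compact set of such weights.

The hypotheses are simple for single-antenna users with linearly independent channel vectors $h_1,h_2$. By (10), $\ker\bar\Psi_2$ lies in the span of $h_2$, and $\ker\bar\Psi_1$ lies in the span of $v=(I+th_2h_2^T)^{-1}h_1$ for some $t\ge0$. Hence every maximizer that serves both users is regular. Condition (A) reads
$$\frac{(h_1^Th_2)^2}{1+h_1^T\Sigma_1h_1}<\frac{|h_2|^4}{1+h_2^T\Sigma_1h_2},$$
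and (B) is the reverse strict inequality.

We have $h_2^Tv=h_1^Th_2/(1+t|h_2|^2)$ and $h_1^Tv\ge|h_1|^2/(1+t|h_2|^2)$. So if $|h_1^Th_2|<\min_l|h_l|^2$, as holds for users of equal strength, then (A) holds at every such maximizer. Together with Theorem 1, this makes LAFP optimal at each weight that serves both users, once the fading is mild enough.

### B. Proof of Theorem 3

We show that any stationary assignment near the non-fading one is optimal, and then that such assignments exist. The main tool is the following lemma, proved in Appendix C.

Write the input as $(x,b,z)$, with nominal covariance $\Sigma=\operatorname{diag}(\Sigma_x,\Sigma_b,0)$, and put $\Sigma_1=\operatorname{diag}(\Sigma_x,0,0)$. A *configuration* is a tuple $(G_1,G_2,\Sigma,\mu,\Psi_1,\Psi_2)$ with $\mu>1$ and
$$\mathrm EA_{G_1}(\Sigma_1)-\mu\mathrm EA_{G_2}(\Sigma_1)=\Psi_2-\Psi_1.\tag{11}$$
Here $\Psi_1$ is supported on $(b,z)$, $\Psi_2$ is supported on $(x,z)$, and each is positive definite on its support.

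**Lemma 4.** Fix a reference configuration with deterministic $G_1,G_2\succ0$, and a sufficiently small $\beta>0$. For any configuration that is almost surely close enough to the reference, define the affine function $\ell$ by
$$\begin{aligned}\ell(\Sigma)&=I_{\rm nom}(X;Y[G_1]\,|\,b)+\mu I_{\rm nom}(b;Y[G_2]),\\ 2\nabla\ell&=\mu\mathrm EA_{G_2}(\Sigma)+\Psi_2+(\mu-1)\beta\Pi_z.\end{aligned}$$
Then, for all $n$ and all $(W,X)$,
$$\sigma:=n\ell(\hat\Sigma)-I(X;Y[G_1]\,|\,W)-\mu I(W;Y[G_2])\ge0.$$
Moreover:

- (a) If $G_1$ is deterministic and the reference satisfies $[A_{G_1}(\Sigma_1)]_{bb}\prec[A_{G_2}(\Sigma_1)]_{bb}$, then $\mathcal D(G_1)\le c\sigma$. The constant depends only on the reference and $\beta$.
- (b) If $G_1,G_2$ are deterministic, $n=1$, $(W,X)$ is zero-mean Gaussian and $\sigma=0$, then $\hat\Sigma=\Sigma$ and $b$ is a function of $W$.

The non-fading assignment has $U_2$ equal to the coordinate of user 2's signal. In case (B) we restrict to assignments with independent streams. In case (A), $U_1$ is Costa's auxiliary variable, for which $\Lambda(\bar G_1)=0$. This assignment is stationary with multiplier $\bar\lambda$, by (10) and the identity
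$$\Phi_A=\Phi_B-I(U_1;U_2|Y_1).\tag{12}$$

Consider a stationary assignment that tends to it as $\epsilon\to0$. Use the coordinates $b=U_2$, $x=U_1-\mathrm E[U_1|U_2]$ and $z=\xi_0$. We fix a small $\theta>0$, then $\delta$ and then $\beta$, both much smaller than $\theta$.

*Step 1: modified channels.* Let $G_2'$ be the enhancement (3) of $G_2$, with $b$ as the user's own stream. In case (B), put $G_1'=G_1+2\delta\Pi_{bz}$. In case (A), apply Lemma 2 to user 1 with the split $(U_1,(b,z))$, obtaining $J$ and $\ell_1$, and put $G_1'=J$.

The hypotheses of Lemma 2 hold. Stationarity gives $\mathrm E\Lambda(G_1)=0$ as in Sec. IV-B. On $\operatorname{range}\Sigma_1$, (10) gives $\bar G_1\succeq A_{\bar G_1}(\Sigma_1)\succeq\bar\Psi_2\succ0$.

In both cases $G_l'$ converges to a deterministic matrix $\bar G_l+O(\delta)$. The limit of $G_1'$ is positive definite by the last observation. So is the limit of $G_2'$. Indeed, a null vector $v=(x,b,z)$ would satisfy $\bar G_2v=0$, $z=0$ and $(\Sigma_x^{-1}+(\bar G_2)_{xx})x+(\bar G_2)_{xb}b=0$. These equations force $x=0$, and $\bar G_2$ is injective on $\operatorname{range}\Sigma_2$ by (10).

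*Step 2: the multipliers.* Let $\Xi=\mathrm EA_{G_1'}(\Sigma_1)-\mu\mathrm EA_{G_2'}(\Sigma_1)$. Replace $U_2$ by $b+tx$, keeping $\Sigma$ fixed, and in case (A) also $U_1$. Put
$$\Phi'(t)=I(X;Y[G_1']\,|\,b+tx)+\mu I(b+tx;Y[G_2']).$$
The difference $\Phi-\Phi'$ is maximal at $t=0$. This is because the enhancements are useless at $t=0$, and in case (A) because
$$I(U_1;Y[J])-I(U_1;U_2)\le I(X;Y[J]\,|\,U_2),$$
with equality at $t=0$. Hence $\Phi'$ is stationary at $t=0$. Its first variation is $-\operatorname{tr}(\Xi_{xb}\,t\,\Sigma_x)$, so $\Xi_{xb}=0$.

We can therefore write $\Xi=\Psi_2-\Psi_1$ with the supports required in (11) and with $(\Psi_2)_{zz}=(\bar\Psi_2)_{zz}-\theta I$. By (10), $\Psi_l=\bar\Psi_l-\theta\Pi_z+O(\delta)+o(1)$. These matrices are positive definite on their supports.

*Step 3: the converse.* Apply Lemma 4 to $(G_1',G_2')$, with their limits as the reference and $W=W_2$. In case (B) it gives $\mathcal F_B\le n\ell(\hat\Sigma)$, and $\ell(\Sigma)=\Phi_B$.

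In case (A), we have $I(W_1;Y[J])-I(W_1;W_2)\le I(X;Y[J]\,|\,W_2)$. Together with (4), this gives
$$\mathcal F_A\le n(\ell+\ell_1)(\hat\Sigma)-\sigma+o(1)\,\mathcal D(J).$$
Condition (A) persists for small $\delta$, so part (a) of Lemma 4 shows that $\sigma$ absorbs the last term. Since $\Lambda(J)=0$, we also have $(\ell+\ell_1)(\Sigma)=\Phi_A$.

In both cases the $zz$ block of the gradient is $\frac12(\bar\lambda-\theta)I+O(\delta+\beta)+o(1)$, while $\lambda=\bar\lambda+o(1)$. Lemma 1 now gives the converse. The value is achievable, since positivity of the rates and condition (B) persist by continuity.

*Step 4: existence.* The converse for $\mathcal F_B$ did not use (B), so it applies to the non-fading assignment in either case. Any assignment of the same dimensions and power that attains the same non-fading $\Phi_B$ has $\sigma=0$. By part (b) of Lemma 4, it has the same $\Sigma$ and, up to an invertible map, the same $U_2$.

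The stream $U_1$ is then determined by independence in case (B), and by (12) in case (A). Thus the non-fading maximum is strict, and compactness supplies the stationary assignment. ∎

## VI. Conclusion

### A. Suggestions for Further Research

1. **The size of the neighborhood.** The constants $\epsilon$ and $c_0$ come from compactness, and we have not estimated them. We make no claim about strong fading, such as the numerical example of [1].
2. **Uniformity in the weight.** Theorem 3 is not uniform as $\mu\to1$ or as one user's power tends to zero. It therefore does not determine the entire region for one fixed fading distribution.
3. **The remaining configurations.** We have not treated linearly dependent streams, or multi-antenna receivers for which neither (A) nor (B) holds. In the latter case, rate splitting combined with fading-paper coding [9] is a natural candidate.

### B. Concluding Remarks

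Under mild fading, the scheme of [1] attains the sum capacity around every regular channel. No non-Gaussian, structured or multi-letter code improves on it there, and its gap to the cooperative bound is due entirely to the bound. The main tool is Lemma 2. It concerns a single receiver and an arbitrary message, and may apply to other Gaussian networks whose converse leaves a divergence to spare.

## Appendix A. Proof of Lemma 3

Put $\Upsilon=\Delta_{bb}^{-1}\Delta_{ba}$. The Schur complement of $\Delta_{bb}$ in $\Delta$ is at least $\frac45\eta I$, so
$$\Delta\succeq\tfrac\eta2\Pi_a+[\Upsilon,I]^T\Delta_{bb}[\Upsilon,I].$$
Thus $Y[\Delta]$ is at least as informative as $\Delta$ together with the two observations
$$O_a=\sqrt{\eta/2}\,a+Z_a,\qquad\Delta_{bb}^{1/2}(b+\Upsilon a)+Z_b.$$
Let $T'=(T,O_a)$, $I_a=I(a;O_a|T)$ and $e=a-\mathrm E[a|T']$. By (T2), $\eta\,\mathrm E|e|^2\le4I_a$. Given $(T',\Delta)$, the second observation is equivalent to $O=\Delta_{bb}^{1/2}(b+\Upsilon e)+Z_b$. Hence
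$$I(a,b;Y[\Delta]\,|\,T)\ge I_a+h(O|T',\Delta)-h(Z_b).$$

Let $d$ be the divergence of the law of $O$ given $(T',\Delta)$ from $\mathcal N(0,I+\Delta_{bb}^{1/2}K\Delta_{bb}^{1/2})$. Write $A_t$ for $A_{\Delta_{bb}}(K)$ at time $t$. As in (2),
$$h(O|T',\Delta)-h(Z_b)=n\psi_{\Delta_{bb}}(K)+\tfrac12\sum_t\mathrm E\big[(b_t+\Upsilon_te_t)^TA_t(b_t+\Upsilon_te_t)-\langle A_t,K\rangle\big]-d.$$
The pair $(b,e)$ is independent of $\Delta$, and $\mathrm E[A_t\Upsilon_t]=0$ by (5). The cross term therefore vanishes. Dropping the nonnegative quadratic term in $e$ leaves at least $n\ell'(\hat K)-d$.

It remains to bound $d$. We have
$$D\big(\mathsf P_{b'|T'}\|\mathcal N(0,K+\delta^{-1}I)\big)=\mathcal E+I(b';O_a|T)\le\mathcal E+I_a.$$
By (T1), applied conditionally on $T'$, we can couple $b'$ with $b^*\sim\mathcal N(0,K+\delta^{-1}I)$ so that $b^*$ is independent of $(T',\Delta)$ and
$$\mathrm E|b'-b^*|^2\le2\kappa(\mathcal E+I_a).$$

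Represent $Z_b$ as $\delta^{-1/2}\Delta_{bb}^{1/2}Z'+Z''$. Given $\Delta$, the noise $Z''$ is independent of all the preceding variables and has covariance $I-\Delta_{bb}/\delta\succeq\frac12I$. Then $O=\Delta_{bb}^{1/2}(b'+\Upsilon e)+Z''$, while $\Delta_{bb}^{1/2}b^*+Z''$ has the reference law.

By (5), $\|\Delta_{bb}\|\le1.2\eta$ and $\|\Delta_{bb}^{1/2}\Upsilon\|^2\le\eta/20$. Convexity of divergence now gives
$$\begin{aligned}d&\le\mathrm E\big|\Delta_{bb}^{1/2}(b'-b^*+\Upsilon e)\big|^2\\&\le4.8\kappa\eta(\mathcal E+I_a)+0.1\eta\,\mathrm E|e|^2\le5\kappa\eta\,\mathcal E+I_a.\end{aligned}$$
The two terms $I_a$ cancel, and the lemma follows. ∎

## Appendix B. Properties of Regular Channels

The matrix $\bar\lambda\Theta^{-1}$ is a form of the cooperative channel used in [3]–[5]. We verify the three properties used in Sec. IV-C.

Since $I-\Theta=\Theta\sum_l\bar H_l^TQ_l\bar H_l$, the range of $\bar\Sigma$ is $\bigoplus\bar{\mathcal V}_l$, and (6) gives $\operatorname{tr}\bar\Sigma=P$. Also by (6), $\bar\lambda\Theta^{-1}-\bar G_l\succeq0$, with kernel
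$$\Theta\bar H_l^T\ker(\bar\lambda I-\bar H_l\Theta\bar H_l^T)=\bar{\mathcal V}_l.$$
Subtracting $\theta V_0V_0^T$ preserves both facts for small $\theta$, because it vanishes on $\bar{\mathcal V}_l$. This is item 1. Item 2 follows from $A_{G^*}(\bar\Sigma)^{-1}=(G^*)^{-1}+\bar\Sigma$.

The nominal posterior covariance given $Y[G^*]$ is
$$\Theta(I-\Theta)/\bar\lambda=\textstyle\sum_l\Theta\bar H_l^TQ_l\bar H_l\Theta/\bar\lambda.$$
The $l$-th term has range in $\bar{\mathcal V}_l$, so the streams are independent given $Y[G^*]$. Since $G^*-\bar G_l$ is supported on $\xi_{-l}$, it follows that $\Lambda(\bar G_l)=0$.

Every assignment $(\Sigma',U')$ on the fixed channel satisfies
$$\Phi_0=\psi_{G^*}(\Sigma')-\mathrm{TC}(U'\,|\,Y[G^*])-\sum_lI\big(U_l';Y[G^*-\bar G_l]\,\big|\,Y[\bar G_l]\big).$$
By item 2 and strict concavity, $\bar\Sigma$ uniquely maximizes $\psi_{G^*}$ under the power constraint, with multiplier $\bar\lambda$. The subtracted terms vanish for our assignment.

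Any other maximizer therefore has $\Sigma'=\bar\Sigma$, with $U_l'$ uncorrelated with $\xi_{-l}$ given $Y[\bar G_l]$. This makes $U_l'$ a function of $U_l$. As the dimensions agree, item 3 follows.

We turn to genericity. If $\sum N_l\le M$ and $\bar H$ has full row rank, the $\bar{\mathcal V}_l$ are independent. If $L=2$ and $N_1+N_2>M$, then $\bar G_1-\bar G_2$ is nonsingular for almost every $\bar H$. It annihilates $\bar{\mathcal V}_1\cap\bar{\mathcal V}_2$, so independence again holds. Both rank conditions are open.

Now replace $\bar H_l$ by $(I-t\Pi)\bar H_l$, where $\Pi$ projects onto $\ker Q_l$ and $t>0$ is small. This preserves $\Theta$ and (6), and turns the inclusions into equalities. Regular channels are thus dense. They form a semialgebraic set, so the complement is semialgebraic with empty interior and has measure zero. ∎

## Appendix C. Proof of Lemma 4

### A. The Inequality

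Let $G_0=\beta\Pi_{bz}$, with $\beta$ so small that $G_0\preceq G_1,G_2,\Psi_1$ near the reference. Put
$$T=(W,Y[G_0]),\qquad I_0=I(X;Y[G_0]\,|\,W),\qquad m=(0,\mathrm E[b|T],0).$$
Let $\hat\Sigma'$ be the average second moment of $X-m$. Let $\mathcal D_T(G)$ be the divergence of the law of $Y[G]$ given $T$ from its law under the input $\mathcal N(m,\Sigma_1)$.

If $G'$ is supported on $(b,z)$, then $G'\Sigma_1=0$. Adding $G'$ to $G$ therefore leaves $\psi_G(\Sigma_1)$ unchanged and adds $G'$ to $A_G(\Sigma_1)$.

Write $I(X;Y[G_l]\,|\,W)=I_0+I(X;Y[G_l-G_0]\,|\,T)$. Apply (2) to the last term conditionally on $T$, and to $I(X;Y[G_2])$ unconditionally. Using (11) and the supports of $\Psi_1,\Psi_2$, we obtain
$$\begin{aligned}\sigma={}&\mu\mathcal D(G_2)+(\mu-1)\Big[I_0-\tfrac{n\beta}2\langle\Pi_b,\hat\Sigma'\rangle\Big]\\&+\Big[\mathcal D_T(G_1-G_0)+\tfrac n2\langle\Psi_1,\hat\Sigma'\rangle\Big]-\mu\mathcal D_T(G_2-G_0).\end{aligned}$$
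The first bracket is nonnegative by (T2). The second is at least $\mathcal D^*:=\mathcal D_T(G_1-G_0+\Psi_1)$. Indeed, after centering, the reference law of $Y[\Psi_1]$ is pure noise, so this observation adds at most $\frac n2\langle\Psi_1,\hat\Sigma'\rangle$ to the divergence.

At the reference configuration, (11) gives
$$A_{G_1-G_0+\Psi_1}(\Sigma_1)=\mu A_{G_2-G_0}(\Sigma_1)+\Psi_2+(\mu-1)G_0.$$
The matrix $\Psi_2+(\mu-1)G_0$ is positive definite on the whole space. By continuity, there are deterministic $G',G''\succ0$ and $\rho<1$ such that, for all nearby configurations,
$$G_2-G_0\preceq G',\qquad G''\preceq G_1-G_0+\Psi_1,\qquad A_{G'}(\Sigma_1)\preceq\rho A_{G''}(\Sigma_1),$$
with $1-\mu\rho$ positive and bounded away from zero. Monotonicity and (T3), applied given $T$, yield $\mathcal D_T(G_2-G_0)\le\rho\mathcal D^*$. Hence $\sigma\ge\mu\mathcal D(G_2)+(1-\mu\rho)\mathcal D^*\ge0$. Since also $\mathcal D_T(G_1)\le\mathcal D^*$,
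$$\mathcal D(G_2)+\mathcal D_T(G_1)+\mathcal D_T(G_2-G_0)\le c\sigma.\tag{13}$$
Here and below, $c$ depends only on the reference and $\beta$.

For part (b), let $\sigma=0$. Then $\mathcal D(G_2)=0$, so $\hat\Sigma=\Sigma$. Also $\mathcal D_T(G_1)=0$, so $X$ is $\mathcal N(m,\Sigma_1)$ given $T$, and $b$ is a function of $T$. A noisy observation cannot reduce a nonzero Gaussian covariance to zero, so $b$ is a function of $W$.

### B. Proof of Part (a)

We first show that $m$, blurred by enough noise, is close to Gaussian. We then show that user 1's channel contains more than this amount of noise.

Let $G^-$ be the reference value of $G_2$ minus $2\beta I$, and put $A^-=A_{G^-}(\Sigma_1)$. For small $\beta$ and nearby configurations,
$$0\prec G^-\preceq G_2-G_0,\qquad[A_{G_1}(\Sigma_1)]_{bb}\prec A^-_{bb},$$
with a uniform margin. Let $\iota$ embed the block $b$ in the whole space, and put $\Sigma_2=\iota\Sigma_b\iota^T$.

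Represent $Y[G^-]$ as $X$ plus noise of covariance $(G^-)^{-1}$. By (13) and (T1), its law is within squared Wasserstein distance $c\sigma$ of two laws. One is that of $m$ plus independent $\mathcal N(0,(A^-)^{-1})$ noise, and the other is $\mathcal N(0,\Sigma_2+(A^-)^{-1})$.

Use the triangle inequality and apply the map $\iota(A^-_{bb})^{-1}\iota^TA^-$, which fixes $m$. With $C_1=\iota(A^-_{bb})^{-1}\iota^T$ and independent $Z_1\sim\mathcal N(0,C_1)$, we get
$$\mathcal W^2\big(m+Z_1,\ \mathcal N(0,\Sigma_2+C_1)\big)\le c\sigma.\tag{14}$$

Now represent $Y[G_1]$ as $Y=X+\mathcal N(0,G_1^{-1})$. The inequality between the $bb$ blocks is equivalent to
$$C_2:=A_{G_1}(\Sigma_1)^{-1}-C_1\succ0.$$
By (13), $D(\mathsf P_{Y|T}\|\mathcal N(m,C_1+C_2))\le c\sigma$.

Given $(T,Y)$, generate $Y'$ from the conditional law of $m+Z_1$ given $m+Z_1+Z_2=Y$, where $Z_2\sim\mathcal N(0,C_2)$ is independent. This does not change the divergence, so the chain rule gives
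$$D(\mathsf P_{Y'|T}\|\mathcal N(m,C_1))+D(\mathsf P_{Y|Y',T}\|\mathcal N(Y',C_2))\le c\sigma.\tag{15}$$
By (T1), (14) and (15), we can generate $Y^*\sim\mathcal N(0,\Sigma_2+C_1)$ from $Y'$ alone so that $\mathrm E|Y'-Y^*|^2\le c\sigma$.

For any law $\mathsf P$ and points $y',y^*$,
$$D(\mathsf P\|\mathcal N(y^*,C_2))\le2D(\mathsf P\|\mathcal N(y',C_2))+\|C_2^{-1}\|\,|y'-y^*|^2.$$
To see this, whiten, expand the square, and bound the displacement of the mean of $\mathsf P$ by (T1).

The nominal law of $Y$ is $\mathcal N(0,\Sigma_2+C_1+C_2)$, which is the mixture of $\mathcal N(Y^*,C_2)$ over $Y^*$. By convexity of divergence and (15),
$$\mathcal D(G_1)\le D\big(\mathsf P_{Y|Y',T,Y^*}\|\mathcal N(Y^*,C_2)\big)\le c\sigma.\qquad∎$$
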